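# Bose gas with stochastic resetting beyond mean-field theory: Thomas–Fermi core and algebraic tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas that is repeatedly released from a harmonic trap and reset to its ground state reaches a nonequilibrium steady state, which has so far been described in the Gross–Pitaevskii approximation. We study it using the full $N$-body Lieb–Liniger dynamics. Throughout the Thomas–Fermi regime we prove that the mean-field density profile and counting statistics are asymptotically exact, with an explicit error bound that is independent of the resetting rate. We also obtain the joint distribution of any fixed number of particles. Two mean-field predictions do not survive. For every $N\ge2$ and every finite repulsion, the steady-state density has an algebraic $x^{-12}$ tail instead of an exponential one, and we determine its amplitude exactly in terms of Tan's contact. The predicted edge distribution holds for the $k$-th particle from the right in an explicit range of $k$, but it can fail for the rightmost particle.

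## 1. Introduction

Particles that are reset at the same random instants become correlated even if they never interact. Such dynamically emergent correlations (DEC) have been studied for Brownian particles [2] and for ideal bosons [3]. In these systems the nonequilibrium steady state (NESS) is conditionally independent and identically distributed (CIID):

$$P(x_1,\dots,x_n)=\int d\lambda\,h(\lambda)\prod_{j=1}^n p(x_j|\lambda).\tag{1}$$

A direct interaction is a second source of correlations and in general destroys this form. The resetting Dyson gas [4] is a classical example in which both sources are present.

Mesquita, Kulkarni, Majumdar and Sabhapandit [1] recently treated a quantum example: a weakly repulsive condensate, released from a trap and reset at rate $r$. Using the self-similar solution of the Gross–Pitaevskii equation (GPE) [5], they obtained a density with a parabolic core and exponential tails. They also obtained the distribution of the rightmost particle and the full counting statistics (FCS).

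That analysis rests on two unproved steps. First, the GPE is used at all times. Resetting samples arbitrarily long expansions, however, and a one-dimensional gas becomes strongly correlated as it dilutes [6]. Second, the quantum fluctuations of the edge and of the particle number are assumed to be negligible.

Earlier many-body results do not settle these points. The Thomas–Fermi limit of the ground state was proved in Ref. [7]. The GPE has been derived from the Lieb–Liniger model at fixed $gN$, with an error growing exponentially in time [8]. Hydrodynamic limits are known for regular pair potentials on bounded time intervals [9]. Concerning tails, Qu, Pitaevskii and Stringari [10] found a $|\boldsymbol x|^{-12}$ regime, followed by $|\boldsymbol x|^{-14}$, in the expansion of two particles in three dimensions.

In this paper we start from the one-dimensional $N$-body Hamiltonian of Ref. [1] and make no further approximation. We prove three results.

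1. The ordered particles follow the Thomas–Fermi scaling solution for all times, with a mean-square error that vanishes in the whole regime $N^{-2}\ll\gamma\ll1$. This yields the density and FCS of Ref. [1] and the CIID form (1).
2. For any $N\ge2$ and any finite repulsion, the far tails of the density, of the edge distribution and of the FCS are algebraic, with one common, exactly determined amplitude.
3. The distribution of the rightmost particle given in Ref. [1] fails in part of the Thomas–Fermi regime.

The first proof uses a rescaled energy of the kind introduced for nonlinear field equations in Ref. [11], the Neumann-box method of Ref. [7], and a discrete version of displacement convexity [12]. The second extends a two-body identity of Ref. [10] to the Bethe ansatz.

Section 2 defines the model and the protocol. Section 3 treats the free expansion, Section 4 the NESS, and Section 5 concludes. The technical steps are in the appendices.

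## 2. The model and the resetting protocol

### 2.1 Model

We set $\hbar=m=\omega=1$ and write

$$T=-\frac12\sum_j\partial_j^2,\qquad W=g\sum_{i<j}\delta(x_i-x_j),\qquad V=\frac12\sum_jx_j^2,\qquad H=T+W,\tag{2}$$

with $N\ge2$ and $0<g<\infty$. A bosonic wavefunction is determined by its values on the sector $\mathcal D=\{x_1<\dots<x_N\}$, on which we normalize it. Thus $x_j$ is the $j$-th particle from the left, and $x_{\max}=x_N$. If $\mathcal D_j$ is the wall $x_j=x_{j+1}$, parametrized by its $N-1$ distinct coordinates, then

$$\langle f,Tf\rangle=\frac12\int_{\mathcal D}|\nabla f|^2,\qquad \langle f,Wf\rangle=\frac g2\sum_{j=1}^{N-1}\int_{\mathcal D_j}|f|^2 .\tag{3}$$

We use the parameters $C$, $x_0$ and $\gamma$ of Ref. [1] and combine them into a single small parameter $\epsilon$:

$$C=gN,\qquad x_0=\Big(\frac{3C}2\Big)^{1/3},\qquad \gamma=\frac{5gx_0}{3N},\qquad \epsilon=C^{-2/3}+\gamma^{1/3}.\tag{4}$$

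The Thomas–Fermi regime $1\ll C\ll N^{3/2}$ is exactly the limit $\epsilon\to0$. Since $\gamma\ge C^{4/3}/N^2$, we always have $1/N\le\epsilon$.

### 2.2 Preparation of the initial state

The initial state $\Psi_0$ is the exact ground state of $H+V$, with energy $E$. Let $R(z)=\frac34(1-z^2)\Theta(1-|z|)$ be the Thomas–Fermi profile and $Q:[0,1]\to[-1,1]$ its quantile function. We measure the distance of a configuration from this profile by

$$D^2(x)=\frac1N\sum_{j=1}^N\Big(\frac{x_j}{x_0}-q_j\Big)^2,\qquad q_j=N\int_{(j-1)/N}^{j/N}Q(u)\,du .\tag{5}$$

Appendix A proves the upper bound

$$E\le Nx_0^2\Big[\frac3{10}+\frac1{2x_0^2}\Big]\tag{6}$$

and, for every $0<s\le1$, the operator inequality

$$sT+W+V\ \ge\ Nx_0^2\Big[\frac3{10}+\frac{D^2}2-3\Big(\frac\gamma s\Big)^{1/3}-\frac9{2x_0^2}\Big].\tag{7}$$

We shall also need Tan's contact [13] of the trapped state,

$$\mathcal K=\frac g\pi\langle\Psi_0,W\Psi_0\rangle>0 .\tag{8}$$

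Equations (6) and (7) with $s=\frac12$ give $E=Nx_0^2[\frac3{10}+O(\epsilon)]$ and $\langle T\rangle=O(\epsilon Nx_0^2)$. The virial theorem $\langle2T+W\rangle=2\langle V\rangle$ gives $\langle W\rangle=\frac23(E-2\langle T\rangle)$. Hence $\mathcal K=\frac{2x_0^5}{15\pi}[1+O(\epsilon)]$.

### 2.3 Time evolution

After release the state is $\Psi_t=e^{-iHt}\Psi_0$. The eigenfunctions of $H$ with energy $|k|^2/2$, $k\in\mathbb R^N$, are

$$\varphi_k(x)=\sum_{\sigma\in S_N}A_\sigma(k)\,e^{i\sum_jk_{\sigma(j)}x_j},\qquad A_\sigma=\prod_{\substack{j<l\\ \sigma(j)>\sigma(l)}}\frac{k_{\sigma(j)}-k_{\sigma(l)}+ig}{k_{\sigma(j)}-k_{\sigma(l)}-ig}.\tag{9}$$

We use their Plancherel theorem [14] in the following form. The map $\mathcal Ff(k)=(2\pi)^{-N/2}\int_{\mathcal D}\overline{\varphi_k}f$ sends $L^2(\mathcal D)$ onto the square-integrable functions that obey $a(k_{\sigma(1)},\dots,k_{\sigma(N)})=A_\sigma(k)a(k)$. It satisfies $\|\mathcal Ff\|^2=N!\,\|f\|^2$, and $f$ is the restriction to $\mathcal D$ of the ordinary inverse Fourier transform of $\mathcal Ff$. With $a=\mathcal F\Psi_0$, it follows that

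$$\Psi_t=u_t\big|_{\mathcal D},\qquad u_t(x)=(2\pi)^{-N/2}\int dk\;a(k)\,e^{ik\cdot x-i|k|^2t/2}.\tag{10}$$

Appendix B shows that $x^\alpha\partial^\beta u_t\in L^2$ for $|\alpha|+|\beta|\le5$. This justifies the differentiations in Section 3.1.

### 2.4 The quench protocol

The gas evolves with $H$ and is returned to $\Psi_0$ at the events of a Poisson process of rate $r$. In the NESS, the time $\tau$ since the last reset is exponentially distributed, so that [15]

$$\langle O\rangle_r=r\int_0^\infty d\tau\,e^{-r\tau}\langle\Psi_\tau,O\Psi_\tau\rangle .\tag{11}$$

We treat $\tau$ and the measured positions as joint random variables, and denote their law by $\mathrm{Prob}_r$.

## 3. Free expansion in the absence of resetting

### 3.1 The bulk of the cloud

The Thomas–Fermi scale factor [1, 5] is defined by

$$\ddot\lambda=\lambda^{-2},\quad\lambda(0)=1,\quad\dot\lambda(0)=0,\qquad\text{so that}\qquad\dot\lambda=\sqrt{2(1-1/\lambda)} .\tag{12}$$

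**Result 1.** *For all $N$, $g$ and $t\ge0$,*

$$\Big\langle\frac1N\sum_{j=1}^N\Big(\frac{x_j}{x_0\lambda(t)}-q_j\Big)^2\Big\rangle_{\Psi_t}\le272\,\epsilon .\tag{13}$$

To prove this, we pass to the expanding frame by setting $\Phi_t(z)=\lambda^{N/2}e^{-i\lambda\dot\lambda|z|^2/2}\,\Psi_t(\lambda z)$. The left side of (13) is then $\langle D^2\rangle_{\Phi_t}$, and $\Phi_0=\Psi_0$. The contact interaction is homogeneous of degree $-1$ and $\lambda\ddot\lambda=1/\lambda$, so the exact equation of motion is

$$i\partial_t\Phi=\frac1\lambda\Big(\frac T\lambda+W+V\Big)\Phi .\tag{14}$$

The operator in parentheses commutes with the generator of the motion, and only its explicit time dependence changes its mean:

$$\frac d{dt}\Big\langle\frac T\lambda+W+V\Big\rangle_\Phi=-\frac{\dot\lambda}{\lambda^2}\langle T\rangle_\Phi\le0 .\tag{15}$$

This mean therefore never exceeds $E$. We apply (7) with $s=1/(2\lambda)$, which leaves half of the kinetic term unused, and compare with (6):

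$$\frac{\langle T\rangle_\Phi}{2\lambda Nx_0^2}+\frac{\langle D^2\rangle_\Phi}2\le\frac5{x_0^2}+3(2\lambda\gamma)^{1/3}\le5\lambda^{1/3}\epsilon .\tag{16}$$

In particular, $\langle D^2\rangle_{\Phi_0}\le10\epsilon$ and $\langle T\rangle_{\Phi_t}\le10Nx_0^2\lambda^{4/3}\epsilon$.

The direct bound on $\langle D^2\rangle$ in (16) deteriorates with time, so we use the continuity equation instead. The current $\lambda^{-2}\,\mathrm{Im}(\overline\Phi\nabla\Phi)$ has no flux through the walls, and $|\nabla D^2|^2=4D^2/(Nx_0^2)$. The Cauchy–Schwarz inequality gives

$$\frac d{dt}\langle D^2\rangle^{1/2}\le\frac1{\lambda^2}\Big(\frac{2\langle T\rangle_\Phi}{Nx_0^2}\Big)^{1/2}\le\sqrt{20\epsilon}\;\lambda^{-4/3}.\tag{17}$$

By (12), $\int_0^\infty\lambda^{-4/3}dt=B(\frac13,\frac12)/\sqrt2$, where the beta function satisfies $B(\frac13,\frac12)<4.21$. Hence $\langle D^2\rangle^{1/2}\le5.21\sqrt{10\epsilon}$, which proves (13).

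The effective coupling $\gamma\lambda(t)$ eventually becomes large, and mean-field theory then fails locally. The convergence of the integral shows that this happens too late to change the profile.

### 3.2 The far tails

Fast particles are governed by the behaviour of $a(k)$ at large $|k|$. Appendix B derives the exact identity

$$\Big(\frac{|k|^2}2-E\Big)^3a(k)=\mathcal FU(k)-w(k),\qquad w(k)=\frac g{2(2\pi)^{N/2}}\sum_j\int_{\mathcal D_j}\overline{\varphi_k}\,\Psi_0 ,\tag{18}$$

where $U$ is square integrable against every polynomial weight. The wall term $w$ does not decay when two rapidities are large and opposite. This leads to the following limit, proved in Appendices B and C. Let $e=(-1,0,\dots,0,1)\in\mathbb R^N$.

**Result 2.** *Fix $N\ge2$ and $0<g<\infty$. Let $f$ be a bounded symmetric Borel function on $\mathbb R^N$ that vanishes near the origin and is continuous at $ve$ for almost every $v>0$. Then, for every $t>0$,*

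$$\lim_{X\to\infty}X^{11}\big\langle f(x/X)\big\rangle_{\Psi_t}=\mathcal K\,t^{11}\int_0^\infty f(ve)\,\frac{dv}{v^{12}} .\tag{19}$$

*Moreover, there is a constant $c=c(N,g)$ such that, for all $t\ge0$ and $X>0$,*

$$\mathrm{Prob}_{\Psi_t}(|x|>X)\le c\,(1+t)^{11}X^{-11}.\tag{20}$$

To leading order, a particle found far from the cloud thus belongs to a pair emitted back to back, with velocities $\pm v$ distributed as $\mathcal Kv^{-12}dv$.

## 4. NESS in the presence of stochastic resetting

In the NESS, $\Lambda=\lambda(\tau)$ is a random variable. Its density, computed in Ref. [1], is

$$h(\lambda)=r_0\sqrt{\frac\lambda{\lambda-1}}\,\big(\sqrt\lambda-\sqrt{\lambda-1}\big)^{r_0}e^{-r_0\sqrt{\lambda(\lambda-1)}},\qquad r_0=\frac r{\sqrt2},\quad\lambda>1 .\tag{21}$$

We write $z_j=x_j/(x_0\Lambda)$ and, from now on, $D^2=N^{-1}\sum_j(z_j-q_j)^2$. Result 1 holds at each $\tau$, so $\langle D^2\rangle_r\le272\epsilon$ for every $r$. By (20), the limit (19) can be averaged over $\tau$ by dominated convergence, which replaces $t^{11}$ by $11!/r^{11}$.

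Both statements extend to non-Poissonian resetting. The first holds for any distribution of $\tau$. The second holds whenever $\langle\tau^{11}\rangle$ is finite, with this moment in place of $11!/r^{11}$.

### 4.1 Steady state density profile

To sample $n$ particles, take independent uniform variables $u_1,\dots,u_n\in[0,1]$ and select the ranks $\lceil Nu_i\rceil$. These ranks are distinct except with probability at most $n^2/N$. The number $q_j$ is the mean of $Q$ on the $j$-th cell, and the total variation of $Q$ is $2$. Therefore, at every value of $\tau$,

$$\Big\langle\big(z_{\lceil Nu_i\rceil}-Q(u_i)\big)^2\Big\rangle\le\langle D^2\rangle+\frac1N\le273\,\epsilon .\tag{22}$$

The variables $Q(u_i)$ are independent of each other and of $\Lambda$, and have density $R$. Hence, as $\epsilon\to0$, the joint density of the scaled positions $y_i$ (in units of $x_0$) of $n$ randomly chosen particles converges weakly:

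$$P_r(y_1,\dots,y_n)\ \longrightarrow\ \int_1^\infty d\lambda\,h(\lambda)\prod_{i=1}^n\frac1\lambda R\Big(\frac{y_i}\lambda\Big).\tag{23}$$

This is the CIID form (1), now derived for an interacting gas. For $n=1$ it is the scaling function $G$ of Ref. [1].

Since (22) is a mean-square bound, it also gives $\mathrm{Cov}(|y_1|,|y_2|)\to\frac9{64}\mathrm{Var}\,\Lambda>0$. At leading order the repulsion fixes $x_0$, $R$ and $h$, but it does not compete with the DEC in the correlations.

For the tail, let $f$ in (19) count the coordinates that exceed $1$. With the density $\rho_r$ normalized to unity, we obtain

$$\int_X^\infty\rho_r(x)\,dx\simeq\frac{10!\,\mathcal K}{N\,(rX)^{11}},\qquad X\to\infty,\tag{24}$$

for every $N$, $g$ and $r$. In this integrated sense, $\rho_r(x)\simeq11!\,\mathcal K/(Nr^{11}x^{12})$. In particular, $\int|x|^p\rho_r\,dx$ is finite for $0\le p<11$ and infinite for $p\ge11$. The exponential tail of $G$ appears only if $\epsilon\to0$ is taken before $x/x_0\to\infty$.

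### 4.2 Edge fluctuations in the steady state

Consider the $k$-th particle from the right, and fix $0<\theta<1$. If $z_{N+1-k}>1+\theta$, then $k$ terms of $ND^2$ exceed $\theta^2$. Markov's inequality gives

$$\mathrm{Prob}_r\big(z_{N+1-k}>1+\theta\big)\le\frac{272\,\epsilon N}{k\theta^2}.\tag{25}$$

Now suppose that $z_{N+1-k}<1-\theta$ and $k/N\to0$. A fixed positive fraction of the indices then has $z_j<1-\theta$ and $q_j>1-\theta/2$. This bounds $D^2$ below by a positive constant, so the event has probability $O(\epsilon)$.

Consequently, **for $\epsilon N\ll k\ll N$, the distribution of $x_{N+1-k}/x_0$ converges to $h$.** For $k=1$ only the second argument applies, and it shows that $x_{\max}$ does not lie inside the mean-field edge. The matching upper bound, assumed in Ref. [1], is false in general.

**Result 3.** *Fix $r$. There is a sequence of parameters $(N,g)$ with $\epsilon\to0$ along which $x_{\max}/x_0\to\infty$ in probability.*

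The proof is in Appendix D. When $C$ grows slowly, the part of the condensate outside the Thomas–Fermi edge is a vanishing fraction that still contains many particles.

At fixed $N$ and $g$, we can choose $f=\Theta(\max_jx_j-1)$ in (19). This gives the exact tail

$$\mathrm{Prob}_r(x_{\max}>X)\simeq\frac{10!\,\mathcal K}{(rX)^{11}},\qquad X\to\infty .\tag{26}$$

Let $\xi=x_0/r_0$ be the mean-field decay length. The value of $\mathcal K$ found in Section 2.2 turns the right side of (26) into

$$\frac{8\cdot10!}{135\pi\,2^{11/2}}\;\frac{1+O(\epsilon)}{C^2}\Big(\frac\xi X\Big)^{11}.$$

The leading amplitude depends on $N$ only through $C$ and $\xi$. Comparing it with $e^{-X/\xi}$ suggests that the power law takes over only at very small probabilities. We have not proved where this crossover occurs.

### 4.3 Full counting statistics in the steady state

Let $N_L$ be the number of particles in $[-L,L]$, and define $\kappa(l)=\int_{-l}^lR(z)\,dz$. For any $\theta>0$, at most $ND^2/\theta^2$ indices have $|z_j-q_j|>\theta$. The number of $q_j$ in any interval differs by at most $2$ from $N$ times the integral of $R$ over it. Since $R\le\frac34$, we have, for all $L$ simultaneously,

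$$\Big|\frac{N_L}N-\kappa\Big(\frac L{x_0\Lambda}\Big)\Big|\le\frac{D^2}{\theta^2}+\frac{3\theta}2+\frac2N .$$

The choice $\theta=\epsilon^{1/3}$ yields

$$\Big\langle\sup_L\Big|\frac{N_L}N-\kappa\Big(\frac L{x_0\Lambda}\Big)\Big|\Big\rangle_r\le276\,\epsilon^{1/3}.\tag{27}$$

Thus $N_L/N$ converges in distribution to $\kappa(l/\Lambda)$ at fixed $l=L/x_0$. This is the FCS of Ref. [1], and (27) proves that the quantum fluctuations neglected there are subleading, uniformly in $L$ and $r$. The atom at $N_L/N=1$ means that a vanishing fraction of the particles lies outside the interval. By Result 3, their number need not be zero.

For a large interval at fixed $N$ and $g$, Eq. (19) gives

$$\mathrm{Prob}_r(N_L=N-2)\simeq\frac{10!\,\mathcal K}{(rL)^{11}},\qquad \mathrm{Prob}_r\big(N_L\notin\{N,N-2\}\big)=o(L^{-11}).\tag{28}$$

Finding two particles outside is therefore asymptotically more likely than finding one.

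## 5. Conclusions and Outlook

We have analysed the resetting Bose gas at the level of the many-body Schrödinger equation. Its macroscopic NESS has the CIID form (23) throughout the Thomas–Fermi regime, with errors controlled by $C^{-2/3}+\gamma^{1/3}$ for every resetting rate. Its far tails are produced by pairs of particles and are invisible to the GPE. Equations (24), (26) and (28) give them exactly at every particle number and finite repulsion.

Several questions remain open. We took the one-dimensional Hamiltonian as given and did not derive it from three dimensions. We do not claim that the rate in (13) is optimal, and the limit (19) is not uniform in $N$. Finally, we have not determined whether $x_{\max}/x_0$ has the distribution $h$ when $C$ grows sufficiently fast with $N$. Result 3 shows that some such growth condition is necessary.

## Appendix A. Energy bounds

We use $\int z^2R\,dz=\frac15$, $\int R^2dz=\frac35$ and $gN=\frac23x_0^3$.

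*Upper bound.* Take the product state whose one-particle density $\rho$ is the convolution of $x_0^{-1}R(x/x_0)$ with $\pi^{-1/2}e^{-x^2}$. The kinetic energy per particle, $\frac18\int\rho'^2/\rho$, is convex in $\rho$ and is therefore at most its Gaussian value $\frac14$. The trap energy per particle is $x_0^2/10+\frac14$. Convolution decreases $\int\rho^2$, so the interaction energy per particle is at most $x_0^2/5$. The sum gives (6).

*Particles in a box.* Every $f\in H^1(0,\ell)$ satisfies $|f(y)|^2\ge\|f\|^2/\ell-2\|f\|\|f'\|$ at each point $y$. Consider $n$ bosons in an interval of length $\ell$ with free boundary conditions. Applying this inequality to particle $i$, with the others fixed, and minimizing over $\|f'\|$ gives

$$-\frac s2\partial_i^2+\frac g2\sum_{j\ne i}\delta(x_i-x_j)\ge\frac{g(n-1)}{2\ell}-\frac{g^2(n-1)^2}{2s}.\tag{A.1}$$

*Division into blocks.* Fix an integer $M\ge2$ and let $J=\lfloor(N-1)/M\rfloor$. Hold fixed the particles of ranks $1,M+1,\dots,JM+1$ and all those of higher rank. Discard their kinetic energy and the wall terms involving them, which are nonnegative. The remaining particles form $J$ boxes of $M-1$ particles each, with lengths $\ell_b=x_{(b+1)M+1}-x_{bM+1}$ for $b=0,\dots,J-1$. Summing (A.1) over these particles,

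$$sT+W\ge\sum_b\frac{g(M-1)(M-2)}{2\ell_b}-\frac{Ng^2M^2}{2s}.\tag{A.2}$$

*The trap.* Let $\varrho(u)=R(Q(u))$. Direct integration gives $\int_0^uQ=-\varrho(u)^2/3$, and Jensen's inequality gives $\sum_jq_j^2\le N/5$. Expanding $V$ about the points $x_0q_j$ and summing by parts,

$$V\ge\frac{Nx_0^2D^2}2-\frac{Nx_0^2}{10}+\frac{Nx_0}3\sum_{i=1}^{N-1}\varrho(i/N)^2\,(x_{i+1}-x_i).\tag{A.3}$$

All the gaps are nonnegative. If $\varrho_b$ is the minimum of $\varrho$ on $[bM/N,(b+1)M/N]$, the last sum is thus at least $\sum_b\varrho_b^2\ell_b$. For each block, the arithmetic–geometric mean inequality gives

$$\frac{g(M-1)(M-2)}{2\ell_b}+\frac{Nx_0}3\varrho_b^2\ell_b\ge\frac23x_0^2(M-2)\varrho_b .$$

The function $\varrho$ has integral $\frac35$, maximum $\frac34$ and total variation $\frac32$. Since $N-JM\le M$, it follows that $\frac MN\sum_b\varrho_b\ge\frac35-\frac{9M}{4N}$.

Set $\eta=x_0^2/N$, so that $\eta^2=9\gamma/10$. Combining the estimates above,

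$$\frac{sT+W+V}{Nx_0^2}\ge\frac3{10}+\frac{D^2}2-\frac4{5M}-\frac{3M}{2N}-\frac{2\eta^2M^2}{9s}.\tag{A.4}$$

*Choice of $M$.* Put $y=(s/\eta^2)^{1/3}$, so that $1/y\le(\gamma/s)^{1/3}$.

If $y\ge1$, take $M=\lceil y\rceil+1\in[y,3y]$. The three error terms in (A.4) then total at most $3/y+9y/(2N)$. In this case $\eta\le1$, so $y/N\le1/(\eta N)=x_0^{-2}$, and (7) follows.

If $y<1$, Eq. (A.3) alone bounds the left side of (A.4) below by $D^2/2-1/10$, which again implies (7).

## Appendix B. Large rapidities

Here and in Appendix C, constants may depend on $N$, $g$ and the test function. We write $\Psi=\Psi_0$, $b=|k|^2/2-E$ and $\mathcal B=x\cdot\nabla+N/2$.

*Decay of the ground state.* For $\zeta=\min(e^{|x|},n)$, the eigenvalue equation gives

$$\langle\zeta\Psi,(H+V-E)\zeta\Psi\rangle=\tfrac12\|\Psi\nabla\zeta\|^2\le\tfrac12\|\zeta\Psi\|^2 .$$

Since $V\to\infty$ at infinity, letting $n\to\infty$ shows that $e^{|x|}\Psi\in H^1(\mathcal D)$. Thus $\Psi$, $\nabla\Psi$ and the wall values of $\Psi$ are square integrable against every polynomial weight. In particular, the weak eigenvalue equation can be tested on functions of polynomial growth.

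*Proof of (18).* If $P$ is a symmetric polynomial, $\nabla P$ is tangent to the walls. Integration by parts therefore gives

$$b\,\mathcal F(P\Psi)=-\mathcal F\big(PV\Psi+\nabla P\cdot\nabla\Psi+\tfrac12\Psi\Delta P\big).\tag{B.1}$$

The case $P=1$ is the $N$-body version of Eq. (15) of Ref. [10]. Using $P=1$ and then $P=V$, we find $b^2a=\mathcal F(V^2\Psi+\mathcal B\Psi)$.

The dilated function $\varphi_k(\nu x)$ is an eigenfunction with coupling $\nu g$ and energy $\nu^2|k|^2/2$. Differentiating its weak equation at $\nu=1$ gives, in the sense of the forms (3),

$$\langle\mathcal B\varphi_k,H\Psi\rangle=\tfrac12|k|^2\langle\mathcal B\varphi_k,\Psi\rangle+|k|^2\langle\varphi_k,\Psi\rangle-\langle\varphi_k,W\Psi\rangle .$$

The left side equals $\langle\mathcal B\varphi_k,(E-V)\Psi\rangle$. Also, $\mathcal B$ is antisymmetric because $\mathcal D$ is a cone. Hence

$$b\,\mathcal F(\mathcal B\Psi)=\mathcal F\big(2(E-V)\Psi-\mathcal B(V\Psi)\big)-w .\tag{B.2}$$

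Equation (B.2), together with (B.1) for $P=V^2$, proves (18). The function $U$ is a combination of $\Psi$ and $\nabla\Psi$ with polynomial coefficients.

*Tail bound.* Each $A_\sigma$ is smooth with bounded derivatives. Therefore $a$, $\mathcal FU$ and all their derivatives are in $L^2$.

Let $\hat\psi_j$ be the Fourier transform of $\Psi|_{\mathcal D_j}$, extended by zero to $\mathbb R^{N-1}$. All its derivatives are also in $L^2$. Up to a constant factor, $w$ is a finite sum of terms

$$\overline{A_\sigma(k)}\;\hat\psi_j\big(k_{\sigma(1)},\dots,k_{\sigma(j)}+k_{\sigma(j+1)},\dots,k_{\sigma(N)}\big).\tag{B.3}$$

The one coordinate on which $\hat\psi_j$ does not depend is $v=(k_{\sigma(j+1)}-k_{\sigma(j)})/2$, and $|v|\le|k|$. Since $\int\max(K,|v|)^{-12}dv=O(K^{-11})$, Eq. (18) gives

$$\big\|\mathbf 1_{|k|>K}\,\partial^\alpha a\big\|\le c_\alpha K^{-11/2}\qquad(K>0).\tag{B.4}$$

The contribution of $\mathcal FU$ to this norm is only $O(K^{-6})$. Equation (B.4) also implies $|k|^5\partial^\alpha a\in L^2$, which gives the regularity stated in Section 2.3.

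*The amplitude.* We show that, for bounded continuous symmetric $f$ vanishing near the origin,

$$\lim_{K\to\infty}\frac{K^{11}}{N!}\int f(k/K)\,|a(k)|^2dk=\mathcal K\int_0^\infty f(ve)\,\frac{dv}{v^{12}} .\tag{B.5}$$

By the preceding estimate we may replace $a$ by $-w/b^3$. That estimate also shows that the rescaled integral is continuous in the $\hat\psi_j\in L^2$, uniformly in $K$. We can thus compute the limit for continuous, compactly supported $\hat\psi_j$ and extend it by continuity.

For such functions, $w$ is supported in $N(N-1)/2$ tubes, one for each pair $i<l$. The tubes are disjoint at large $|k|$. In one tube, write $k_i=p/2-v$ and $k_l=p/2+v$, and let $k'$ denote the other $N-2$ rapidities. The variables $p$ and $k'$ are bounded, so $b/v^2\to1$ as $|v|\to\infty$.

In the same limit, every factor in (9) that involves $i$ or $l$ tends to $1$. The two orderings of the pair then contribute equally, and the sum over $j$ places the pair at every position among the other particles. The limit of $w$, expressed through the actual wall values of $\Psi$, is

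$$w_\infty(p,k')=\frac g{(2\pi)^{N/2}}\int dy\,e^{-ipy}\int_{x_1'<\dots<x_{N-2}'}dx'\;\overline{\varphi_{k'}(x')}\,\Psi(y,y,x'),$$

where $\Psi$ is extended symmetrically. The Plancherel theorems in $y$ and for $N-2$ bosons give

$$\int|w_\infty|^2\,dp\,dk'=\frac{g^2(N-2)!}{2\pi}\sum_j\int_{\mathcal D_j}|\Psi|^2=(N-2)!\,\mathcal K .$$

Each tube has two ends, and $\frac1{N!}\cdot\frac{N(N-1)}2\cdot2\cdot(N-2)!=1$. Dominated convergence now proves (B.5).

## Appendix C. From rapidities to positions

Let $\chi$ be a real smooth symmetric function that vanishes near the origin and is constant outside a ball. Then $\chi(x)=\int e^{i\xi\cdot x}d\mu(\xi)$, where $\mu$ is a point mass at zero plus a Schwartz density. With $p=-i\nabla$, the Weyl relations on $\mathbb R^N$ give

$$e^{itp^2/2}\,\chi(x/X)\,e^{-itp^2/2}=\int d\mu(\xi)\,e^{it\xi\cdot p/X}e^{i\vartheta},\qquad\vartheta=\frac{\xi\cdot x}X-\frac{t|\xi|^2}{2X^2}.\tag{C.1}$$

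Assume $X\ge1+t$. Apply (C.1) to $u_0$ and expand $e^{i\vartheta}$ through fifth order.

- The remainder has norm $O(X^{-6})$, because $(1+|x|)^6u_0\in L^2$.
- The term of order zero is $\chi(tp/X)u_0$.
- The term of order $n=1,\dots,5$ is a combination of vectors $X^{-n}(t/X)^j(\partial^\beta\chi)(tp/X)\,x^\alpha u_0$ with $j\ge0$. The function $\partial^\beta\chi$ vanishes near the origin, so by (B.4) each vector has norm at most $cX^{-1}(t/X)^{11/2}$.

Therefore

$$\big\|\chi(x/X)u_t-\chi(tp/X)u_t\big\|_{L^2(\mathbb R^N)}\le c\,(1+t)^{11/2}X^{-6}.$$

We now restrict both vectors to $\mathcal D$. The first becomes $\chi(x/X)\Psi_t$. The Fourier transform of the second is $a$ times a symmetric function of $k$, so it lies in the range of $\mathcal F$. The Plancherel theorem then gives

$$\|\chi(x/X)\Psi_t\|=\frac{\|\chi(tk/X)\,a\|}{\sqrt{N!}}+O\big((1+t)^{11/2}X^{-6}\big).\tag{C.2}$$

Equations (C.2) and (B.4) prove (20) for $X\ge1+t$. For smaller $X$ the bound is trivial.

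Equation (B.5) with $K=X/t$ proves (19) for $f=\chi^2$. These functions, together with the tail bound (20), determine weak convergence of the rescaled symmetric measures away from the origin. The limiting measure has a density along the ray through $e$ and its permutations. The portmanteau theorem therefore extends (19) to all $f$ allowed in Result 2.

## Appendix D. The rightmost particle at slowly growing coupling

First fix $C$ and let $N\to\infty$. Let $\psi_0$ be the unique positive normalized minimizer of $\frac12\int\big(|\psi'|^2+x^2|\psi|^2+C|\psi|^4\big)$. It is even and belongs to $H^2$. Let $\psi_t$ solve $i\partial_t\psi=-\frac12\psi''+C|\psi|^2\psi$. We use three published results.

1. For trapped bosons with mean-field coupling and a relatively form-bounded interaction, the ground-state energy per particle converges to the mean-field minimum. If the minimizer is unique up to a phase, the gas condenses completely into it [16, Section 3]. The contributions of $H$ and $V$ are separately lower semicontinuous, so $\langle H\rangle/N$ converges to the GPE energy of $\psi_0$ without the trap.
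2. Condensation into an $H^2$ orbital, together with this convergence of the energy, implies that every reduced density matrix of $\Psi_t$ converges in trace norm to the corresponding product of $\psi_t$ [8, Theorem 1.1, after rescaling $x$ and $t$].
3. A nonzero solution of the cubic equation in $C(\mathbb R;H^1)$ cannot have compact support at two different times [17].

Since $\psi_{-t}=\overline{\psi_t}$ and $\psi_t$ is even, the third result gives $\int_X^\infty|\psi_t|^2dx>0$ for all $X$ and all $t>0$. The convergence of the one- and two-particle density matrices shows that the fraction of particles beyond $X$ tends in probability to this positive number. Hence $\mathrm{Prob}_{\Psi_t}(x_{\max}>X)\to1$. By dominated convergence in (11), the same holds in the NESS.

Now, for each integer $n$, set $C=n$ and choose $N_n\ge n$ so large that $\mathrm{Prob}_r(x_{\max}>nx_0)\ge1-1/n$. Along this sequence $C\to\infty$ and $\gamma=O(n^{4/3}/N_n^2)\to0$. This proves Result 3.
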